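# Exact solvability of spin Calogero-Moser systems without factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** L.-C. Li solved the rational, trigonometric and elliptic spin Calogero-Moser systems of Li and Xu by factorization in infinite dimensional Lie groupoids. We give a short direct proof of his solution formulas. The product rule yields the Lax equations and integrates the rational and trigonometric systems. In the elliptic case, one sum over the sheets of the spectral curve then reduces the problem to the theorems of Abel and Riemann.

## 1. Introduction

In [LX], Li and Xu attached rational, trigonometric and elliptic spin Calogero-Moser (CM) systems to every complex simple Lie algebra. The main result of [L] is their explicit solution on the zero level of the momentum map (Theorems 3.2.1, 4.2.5 and 5.2.6 there). In the first two cases the solution comes from diagonalizing an explicit curve in a Lie algebra or a Lie group. In the third it is written in theta functions, for $sl(N,\mathbb C)$ and generic initial data. The proof rests on dynamical Lie algebroids and on a factorization theory in groupoids of loops. Our purpose is to prove all three theorems directly. Two constants in [L] need correction, and Remarks 4.2.2 and 5.2.3(a) give the exact effect of the printed values.

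Our approach has two ingredients.

(a) Each Lax operator is built from one function $\phi(x)$, and its partner from $\phi'(x)$. Applying the product rule to $e^{cx}\phi(x)$ shows that the defect in the Lax equation is equivariant, which forces it to vanish. The same line gives a monodromy identity which integrates the motion. The rational case is an infinitesimal version of this.

(b) In the elliptic case, let $s$ be a function on the spectral curve whose poles are bounded by those of the normalized eigenvector. Summing $s$ against the eigenprojector over the sheets shows that $s$ is constant. This gives the degree of the pole divisor and its general position at the same time.

The diagonalization formulas belong to the projection method of Olshanetsky and Perelomov [OP]. Fehér and Pusztai [FP] used that method to avoid groupoids for rational and trigonometric spin systems, and Sections 3 and 4 are close to their work. The elliptic Lax pair and the theta function equation for the positions are due to Krichever [K1], and were extended to spin systems in [KBBT]. Eigenvector forms of the degenerate monodromy identities appear in [KBBT, Proposition 4.4], and the quasi-periodicity of the elliptic Lax pair is used in [T]. Checking a Lax equation at its poles is a standard device [K2]. The eigenprojector differential occurs in [BT], and (b) is a concrete form of the direct image correspondence of [BNR] (see [HM] for CM systems).

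Section 2 contains the computation common to all cases. Sections 3, 4 and 5 treat the rational, trigonometric and elliptic systems in turn.

To close, let us compare with the shortest earlier route known to us, which combines [FP] with the spectral analysis of [KBBT]. In the elliptic case that route has five steps:

1. verify the Lax equation by a functional equation;
2. find the essential singularities of the eigenvector by a local analysis;
3. compute the genus;
4. count the poles of the eigenvector, assuming simple branch points;
5. invoke the existence and uniqueness of Baker-Akhiezer functions, assuming a divisor in general position.

Here ingredient (a) replaces the first two steps, and ingredient (b) with Abel's and Riemann's theorems replaces the other three. Neither of the two assumptions is needed. No result of [L] or [KBBT] is used.

## 2. Spin Calogero-Moser flows and the monodromy method

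### 2.1. The Hamiltonian equations

Let $\mathfrak g$ be a complex simple Lie algebra with invariant form $(\cdot,\cdot)$, Cartan subalgebra $\mathfrak h$ and root system $\Delta$. Choose root vectors with $(e_\alpha,e_{-\alpha})=1$, and put $H_\alpha=[e_\alpha,e_{-\alpha}]$. Let $\Pi_{\mathfrak h}$ be the orthogonal projection onto $\mathfrak h$. Fix $\Delta'\subset\Delta$ closed under addition and negation, and put $\mathfrak g'=\mathfrak h+\sum_{\alpha\in\Delta'}\mathbb Ce_\alpha$. The corresponding connected groups $H\subset G'\subset G$ are written as matrix groups.

The phase space consists of triples $(q,p,\xi)\in\mathfrak h\times\mathfrak h\times\mathfrak g$, and a Hamiltonian $\mathcal H$ generates
$$\dot q=\partial_p\mathcal H,\qquad \dot p=-\partial_q\mathcal H,\qquad \dot\xi=[\xi,\partial_\xi\mathcal H].$$
Our Hamiltonians are $H$-invariant, so they preserve the momentum map $J=-\Pi_{\mathfrak h}\xi$. We always work on $J^{-1}(0)$, where $\xi=\sum_{\alpha\in\Delta}\xi_\alpha e_\alpha$. For a function $\phi(x)$ of one variable, write
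$$\xi[\phi]=\sum_{\alpha\in\Delta'}\phi(\alpha(q))\,\xi_\alpha e_\alpha .$$

Let $u(x)$ be $x^{-2}$, $\sin^{-2}x$ or $\wp(x)$. The Hamiltonian
$$\mathcal H=\tfrac12(p,p)-\tfrac12\sum_{\alpha\in\Delta'}u(\alpha(q))\,\xi_\alpha\xi_{-\alpha}\tag{2.1.1}$$
generates
$$\dot q=p,\qquad \dot p=\tfrac12\sum_{\alpha\in\Delta'}u'(\alpha(q))\,\xi_\alpha\xi_{-\alpha}H_\alpha,\qquad \dot\xi=[\xi,B],\quad B=-\xi[u].\tag{2.1.2}$$
Fix a solution on an interval containing $0$. In particular, no $\alpha(q(t))$ with $\alpha\in\Delta'$ is a pole of $u$. A superscript $0$ denotes the value at $t=0$.

Define $k(t)\in G'$ by $\dot k=kB$, $k(0)=1$. The derivation $\nabla=\frac d{dt}+\operatorname{ad}_B$ satisfies $\frac d{dt}\operatorname{Ad}_kX=\operatorname{Ad}_k\nabla X$. We have $\nabla\xi=0$, and $\operatorname{ad}_B$ preserves both $\mathfrak g'$ and its orthogonal complement. Hence
$$\xi(t)=\operatorname{Ad}_{k(t)^{-1}}\xi^0,\qquad \nabla\xi[1]=0,\qquad \Pi_{\mathfrak h}(k^{-1}\dot k)=0.\tag{2.1.3}$$
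It remains to find $q(t)$ and $k(t)$.

**Remark 2.1.1.** The integrable models of [LX] are the quotients of these systems by $H$. The quotient map is $(q,p,\xi)\mapsto(q,p,\operatorname{Ad}_{\mathsf g(\xi)^{-1}}\xi)$, for an explicit equivariant map $\mathsf g$ with values in $H$. Applying it to the theorems below gives the reduced solutions, which are Corollaries 3.2.2, 4.2.6 and 5.2.7 of [L].

### 2.2. The monodromy identity

For $\phi$ holomorphic away from the poles of $u$, put
$$L_\phi=p+\xi[\phi],\qquad M_\phi=\xi[\phi'],\qquad E_\phi=\dot L_\phi+[M_\phi,L_\phi]\in\mathfrak g'.$$
Define $K_\phi(t)$ by $\dot K_\phi=K_\phi M_\phi$, $K_\phi(0)=1$. If $E_\phi=0$, then $\operatorname{Ad}_{K_\phi}L_\phi=L_\phi^0$.

**Proposition 2.2.1.** *Let $c\in\mathbb C$ and $\tilde\phi(x)=e^{cx}\phi(x)$.*

*(a) If $\phi(x)\phi(-x)+u(x)$ is constant, then $\Pi_{\mathfrak h}E_\phi=0$.*

*(b) $L_{\tilde\phi}=\operatorname{Ad}_{e^{cq}}L_\phi$ and $E_{\tilde\phi}=\operatorname{Ad}_{e^{cq}}E_\phi$.*

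*(c) If $E_\phi=0$, then $K_{\tilde\phi}\,e^{cq}K_\phi^{-1}=e^{cq^0}e^{ctL_\phi^0}$.*

*Proof.* (a) We have $\Pi_{\mathfrak h}[M_\phi,L_\phi]=\sum_{\alpha\in\Delta'}\phi'(\alpha(q))\phi(-\alpha(q))\xi_\alpha\xi_{-\alpha}H_\alpha$. Averaging over $\pm\alpha$ replaces $\phi'(x)\phi(-x)$ by $\frac12\big(\phi(x)\phi(-x)\big)'=-\frac12u'(x)$. So the sum equals $-\dot p$.

(b) The first formula is clear. By the product rule,
$$\operatorname{Ad}_{e^{-cq}}M_{\tilde\phi}=M_\phi+c(L_\phi-p),\qquad \operatorname{Ad}_{e^{-cq}}\dot L_{\tilde\phi}=\dot L_\phi+c[p,L_\phi].$$
Bracket the first of these with $L_\phi$ and add the second.

(c) The left side $Y$ satisfies $Y(0)=e^{cq^0}$ and
$$Y^{-1}\dot Y=\operatorname{Ad}_{K_\phi}\big(\operatorname{Ad}_{e^{-cq}}M_{\tilde\phi}+cp-M_\phi\big)=c\operatorname{Ad}_{K_\phi}L_\phi=cL_\phi^0.\qquad\square$$

**Lemma 2.2.2.** *Let $Q=q$ in the rational case and $Q=e^{2iq}$ in the trigonometric case. Suppose that $kQk^{-1}=y\,d\,y^{-1}$ for $C^1$ curves $y(t)\in G'$ and $d(t)\in\mathfrak h$ (resp. $H$), with $y(0)=1$. Then $d=Q$ and*
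$$k(t)=y(t)\exp\Big\{-\int_0^t\Pi_{\mathfrak h}(y^{-1}\dot y)\,d\tau\Big\}.\tag{2.2.1}$$

*Proof.* Put $h=y^{-1}k$. The centralizer of $Q$ in $\mathfrak g'$ is $\mathfrak h$, so that of $d$ is $\operatorname{Ad}_h\mathfrak h$. It also contains $\mathfrak h$, hence $h$ normalizes $\mathfrak h$. Since $h(0)=1$, we get $h\in H$ and $d=Q$. The last relation in (2.1.3) now reads $\Pi_{\mathfrak h}(y^{-1}\dot y)+h^{-1}\dot h=0$. $\square$

## 3. The rational systems

### 3.1. The Lax operator and its evolution

Here $u=x^{-2}$ and $\Delta'$ is arbitrary. With $\phi=1/x$, the Lax operator of [L] is $L(z)=L_\phi+\xi/z$.

**Proposition 3.1.1.** $\operatorname{Ad}_kL(\infty)=L^0(\infty)$ *and* $\operatorname{Ad}_kq=q^0+tL^0(\infty)$.

*Proof.* We have $M_\phi=B$, $\nabla q=L_\phi$ and $[q,L_\phi]=\xi[1]$. Applying $\nabla$ to the last relation gives $[q,E_\phi]=0$. So $E_\phi\in\mathfrak h$, and $E_\phi=0$ by Proposition 2.2.1(a). Therefore $\frac d{dt}\operatorname{Ad}_kq=\operatorname{Ad}_kL_\phi=L_\phi^0$. $\square$

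### 3.2. Solution of the rational systems

**Theorem 3.2.1.** *There are $C^1$ curves $y(t)\in G'$ and $d(t)\in\mathfrak h$ with $y(0)=1$ and $q^0+tL^0(\infty)=\operatorname{Ad}_{y(t)}d(t)$. For any such curves, $k(t)$ is given by (2.2.1), and*
$$q(t)=d(t),\qquad \xi(t)=\operatorname{Ad}_{k(t)^{-1}}\xi^0,$$
$$p(t)=\dot d(t)=\operatorname{Ad}_{k(t)^{-1}}L^0(\infty)-\sum_{\alpha\in\Delta'}\frac{\xi_\alpha(t)}{\alpha(q(t))}e_\alpha .$$

*Proof.* By Proposition 3.1.1, the pair $(k,q)$ is one choice of $(y,d)$. The formulas follow from that proposition, Lemma 2.2.2 and (2.1.3). $\square$

## 4. The trigonometric systems

### 4.1. The Lax operator and its evolution

Here $u=\sin^{-2}x$, and $\Delta'$ consists of the roots in the span of a set of simple roots. Let $N^\pm$ be the unipotent groups generated by the positive (resp. negative) roots outside $\Delta'$, and let $\xi^\pm$ be the components of $\xi$ in their Lie algebras. The Lax operator of [L] is
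$$L(z)=L_{\cot}-i\xi^++i\xi^-+\xi\cot z .$$
The Hamiltonian is defined there as the constant Laurent coefficient of $\frac12(L(z),L(z))$ at $z=0$, namely
$$\tfrac12(p,p)-\tfrac12\sum_{\alpha\in\Delta'}\Big(\frac1{\sin^2\alpha(q)}-\frac13\Big)\xi_\alpha\xi_{-\alpha}+\tfrac16\sum_{\alpha\notin\Delta'}\xi_\alpha\xi_{-\alpha}-\tfrac13(J,J).\tag{4.1.1}$$
This is (2.1.1) plus $\frac16(\xi,\xi)-\frac12(J,J)$, so its flow on $J^{-1}(0)$ is (2.1.2).

Put $\phi_\pm=\cot x\mp i$ and $L_\pm=L_{\phi_\pm}$. Then $L(\pm i\infty)=L_\pm\mp2i\xi^\pm$.

**Proposition 4.1.1.** $\operatorname{Ad}_kL_\pm=L_\pm^0$ *and* $k\,e^{2iq}k^{-1}=e^{2iq^0}e^{2itL_+^0}$.

*Proof.* We have $\phi_-=e^{2ix}\phi_+$ and $\phi_\pm'=\phi_\pm(x)\phi_\pm(-x)=-u$. In particular $M_{\phi_\pm}=B$ and $K_{\phi_\pm}=k$. Since $L_--L_+=2i\xi[1]$, (2.1.3) gives $E_{\phi_-}=E_{\phi_+}$. By Proposition 2.2.1(b) this element is fixed by $\operatorname{Ad}_{e^{2iq}}$. So it lies in $\mathfrak h$, and it vanishes by (a). Now apply (c). $\square$

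### 4.2. Solution of the trigonometric systems

Write $e^{\pm itL^0(\pm i\infty)}=n_\pm(t)g_\pm(t)$, with $n_\pm\in N^\pm$ and $g_\pm\in G'$.

**Theorem 4.2.1.** *There are $C^1$ curves $y(t)\in G'$ and $d(t)\in H$ with $y(0)=1$ and $g_-^{-1}e^{2iq^0}g_+=y\,d\,y^{-1}$. For any such curves, $k(t)$ is given by (2.2.1), and*
$$q(t)=\tfrac1{2i}\log d(t),\qquad \xi(t)=\operatorname{Ad}_{k(t)^{-1}}\xi^0,$$
$$p(t)=\operatorname{Ad}_{k(t)^{-1}}L^0(\pm i\infty)-\sum_{\alpha\in\Delta'}\big(\cot\alpha(q(t))\mp i\big)\xi_\alpha(t)e_\alpha\pm2i\xi^\pm(t).$$
*The logarithm is the continuous branch with $q(0)=q^0$.*

*Proof.* The projections $N^\pm G'\to G'$ are homomorphisms, so $g_\pm=e^{\pm itL_\pm^0}$. As $L_-^0=\operatorname{Ad}_{e^{2iq^0}}L_+^0$, Proposition 4.1.1 gives
$$g_-^{-1}e^{2iq^0}g_+=e^{2iq^0}e^{2itL_+^0}=k\,e^{2iq}k^{-1}.$$
Thus $(k,e^{2iq})$ is one choice of $(y,d)$, and Lemma 2.2.2 applies. Since $G'$ normalizes $N^\pm$, each $\operatorname{Ad}_k\xi^\pm$ is constant. Hence $\operatorname{Ad}_kL(\pm i\infty)$ is constant, which is the formula for $p$. $\square$

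**Remark 4.2.2.** In [L] the coefficient $\frac16$ of (4.1.1) is printed as $-\frac56$. An arbitrary coefficient $\kappa$ changes only the last equation of (2.1.2), to $\dot\xi=[\xi,B+a\,\xi[1]]$ with $a=\frac13-2\kappa$. Let $X$ be the initial value of $\xi[1]$, and put $\tilde k=e^{atX}k$. Then $\tilde k^{-1}\dot{\tilde k}=B+a\,\xi[1]$, and $\operatorname{Ad}_{\tilde k^{-1}}\xi^0$ has the same $\mathfrak g'$-component as $\operatorname{Ad}_{k^{-1}}\xi^0$. So for every $\kappa$ the solution is $(q,p,\operatorname{Ad}_{\tilde k^{-1}}\xi^0)$, with the same curves $q$, $p$ and $k$ as above.

## 5. The elliptic systems

### 5.1. The Lax operator and its monodromy

Here $\Delta'=\Delta$ and $u=\wp$. The period lattice is $\Lambda=2\omega_1\mathbb Z+2\omega_2\mathbb Z$, and $\eta_i=\zeta(\omega_i)$. The function $\Phi(x,z)=\sigma(x+z)/(\sigma(x)\sigma(z))$ has the classical properties
$$\Phi(x,z+2\omega_i)=e^{2\eta_ix}\Phi(x,z),\qquad \Phi(x,z)\Phi(-x,z)=\wp(z)-\wp(x),$$
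$$\Phi(x,z)=z^{-1}+\zeta(x)+O(z).$$

**Lemma 5.1.1.** *Let $c(z)$ be entire, with $c(z+2\omega_i)=e^{2\eta_ix}c(z)$ for $i=1,2$. If $x=0$, then $c$ is constant. If $x\notin\Lambda$, then $c=0$.*

*Proof.* The first case is Liouville's theorem. In the second, $c/\Phi(x,\cdot)$ is elliptic with at most one simple pole, hence constant, and it vanishes at $z=0$. $\square$

Write $L(z,t)$, $M(z,t)$, $E(z,t)$ and $K(z,t)$ for the objects of Section 2.2 with $\phi=\Phi(\cdot,z)$. Near $z=0$ we have $L=\xi/z+O(1)$ and $M=B+O(z)$. So $K$ is holomorphic on $(\mathbb C\setminus\Lambda)\cup\{0\}$, and $K(0,t)=k(t)$. Put $L^e=\operatorname{Ad}_{e^{-\zeta(z)q}}L$, which is $\Lambda$-periodic, and
$$k^e(z,t)=e^{-\zeta(z)q^0}\,e^{-t\zeta(z)L^0(z)}\,K(z,t)\,e^{\zeta(z)q(t)}.\tag{5.1.1}$$

**Proposition 5.1.2.** *We have $L=K^{-1}L^0K$. The function $k^e$ is $\Lambda$-periodic in $z$, and $L^e(z,t)=\operatorname{Ad}_{k^e(z,t)^{-1}}L^e(z,0)$.*

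*Proof.* At $z=0$, $E$ has at most a simple pole, with residue $\nabla\xi=0$. Proposition 2.2.1(b) gives $E(z+2\omega_i)=\operatorname{Ad}_{e^{2\eta_iq}}E(z)$, so $E$ is entire. Its root components vanish by Lemma 5.1.1, and its Cartan component vanishes by Proposition 2.2.1(a). Thus $E=0$, which gives both conjugation formulas. By Proposition 2.2.1(c),
$$K(z+2\omega_i,t)=e^{2\eta_iq^0}e^{2\eta_itL^0(z)}K(z,t)\,e^{-2\eta_iq(t)}.$$
Insert this in (5.1.1), together with $\zeta(z+2\omega_i)=\zeta(z)+2\eta_i$ and $L^0(z+2\omega_i)=\operatorname{Ad}_{e^{2\eta_iq^0}}L^0(z)$. All factors involving $\eta_i$ cancel. $\square$

### 5.2. Solution of the elliptic systems

As in [L], we now take $\mathfrak g=sl(N,\mathbb C)$ with the trace form and diagonal $\mathfrak h$. The function $F(z,w)=\det(w-L(z,t))$ is elliptic in $z$ and independent of $t$. We make the two genericity assumptions of [L]:

(GA1) $dF\ne0$ at every zero of $F$ with $z\notin\Lambda$;

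(GA2) the eigenvalues $\lambda_1,\dots,\lambda_N$ of $\xi^0$ are distinct.

The curve $F=0$ is then a smooth $N$-sheeted cover of $(\mathbb C\setminus\Lambda)/\Lambda$. We complete it to a compact curve $C$ by adding points $P_1,\dots,P_N$ over $z=0$. Near $P_r$, $z$ is a coordinate and $w=\lambda_r/z+O(1)$.

The curve $C$ is connected. Otherwise split it into disjoint curves $C'$ and $C''$, and multiply the differences $w'-w''$ over all pairs of points of $C'\times C''$ above $z$. The product is an elliptic function with no zero, and by (GA2) it has a pole at $0$. This is impossible. Let $g$ be the genus of $C$, and let $\widetilde C$ be the pullback of $C$ to the $z$-plane.

Fix $t$, and consider on $\widetilde C$ the eigenprojector
$$R(P)=\operatorname{adj}(w-L(z))/F_w(z,w),\qquad P=(z,w).$$
Its values above a generic $z$ add up to the identity. The matrix differential $R\,dz$ is holomorphic and has rank one everywhere, for the following reasons.

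- For $z\notin\Lambda$, (GA1) shows that $dz/F_w=-dw/F_z$ is holomorphic and nonzero. The adjugate is also nonzero, because $dF=\operatorname{tr}\big(\operatorname{adj}(w-L)\,d(w-L)\big)$.
- Near $z=0$, $R$ is the projector for a simple eigenvalue of the holomorphic matrix $zL(z)$. The other lattice points follow from $R(z+2\omega_i,w)=\operatorname{Ad}_{e^{2\eta_iq}}R(z,w)$.

So locally $R\,dz=v\,v^*$, where $v$ is a column of holomorphic functions and $v^*$ is a row of holomorphic differentials, and neither vector vanishes. They are right and left eigenvectors of $L$.

The entry $R_{jj}\,dz=v_jv_j^*$ is a holomorphic differential on $C$. It is not identically zero, since its sum over the sheets is $dz$. Let $D_j(t)$ and $D_j^*(t)$ be the zero divisors of $v_j$ and $v_j^*$. They descend to $C$, and their sum is a canonical divisor.

**Proposition 5.2.1.** *The divisor $D_j$ has degree $g-1$. For $\gamma\in C$, we have $h^0(D_j+\gamma)=1$ if and only if $\gamma\notin D_j^*$.*

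*Proof.* Let $s$ be a meromorphic function on $C$ with poles bounded by $D_j$, and put
$$X(z)=\sum_{P\text{ above }z}s(P)R(P).$$
The differentials $sR_{jl}\,dz=s\,v_jv_l^*$ are holomorphic. The sum of a holomorphic differential over the sheets is holomorphic, also at branch points (sum a local primitive). So each $X_{jl}$ is entire, and
$$X_{jl}(z+2\omega_i)=e^{2\eta_i(q_j-q_l)}X_{jl}(z).$$
By Lemma 5.1.1, $X_{jl}=c\,\delta_{jl}$ for a constant $c$. The $j$-th component of $Xv=sv$ now gives $s=c$. Hence $h^0(D_j)=1$. The same argument with the $j$-th column and $v^*X=sv^*$ gives $h^0(D_j^*)=1$.

By Riemann-Roch, $\deg D_j-g+1=h^0(D_j)-h^0(D_j^*)=0$ and $h^0(D_j+\gamma)=1+h^0(D_j^*-\gamma)$. The last term vanishes exactly when $\gamma\notin D_j^*$. $\square$

Choose a canonical homology basis of $C$ and a base point $P_0$ not above $z=0$. Let $A$ be the Abel map, $\theta$ the Riemann theta function and $\mathcal K$ the vector of Riemann constants. Write $\equiv$ for equality in the Jacobian. We use two classical theorems [FK, Chapters III and VI].

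**(Abel)** Let $Z$ be a divisor of degree $0$, and let $Y\in\mathbb C^g$. Then $A(Z)\equiv Y$ if and only if there is a differential with at most simple poles, residue divisor $Z$, $a$-periods in $2\pi i\,\mathbb Z^g$ and $b$-periods in $2\pi i(Y+\mathbb Z^g)$.

**(Riemann)** Let $Z$ be an effective divisor of degree $g$. The function $P\mapsto\theta(A(P)-A(Z)-\mathcal K)$ has divisor $Z$ if $h^0(Z)=1$, and vanishes identically otherwise.

Let $d\Omega^{(1)}$ and $d\Omega^{(2)}$ be the differentials of the second kind with zero $a$-periods whose only poles are at the $P_r$, with the principal parts of $d(1/z)$ and $d(w/z)$ respectively. Let $2\pi iU^{(1)}$ and $2\pi iU^{(2)}$ be their $b$-periods. The integrals $\Omega^{(m)}(P)$ and $A(P)$ are taken along the same path from $P_0$. Fixing a path to each $P_r$, put
$$\omega_r^{(1)}=\lim_{P\to P_r}\big(\Omega^{(1)}-1/z\big),\qquad \omega_r^{(2)}=\lim_{P\to P_r}\big(\Omega^{(2)}-w/z\big).$$

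Let $\widehat v(P)$ be the eigenvector of $L^e(z,0)$ with first component $1$, and put $D=D_1(0)$. Choose $\gamma_0\in C$ different from the $P_r$ and outside every $D_j^*(0)$. Define
$$V=A(D)-q_1^0U^{(1)}+\mathcal K,\qquad \epsilon_j(t)=q_j(t)U^{(1)}-tU^{(2)}+V,$$
$$\vartheta_j(t,P)=\theta\big(A(P)-A(\gamma_0)-\epsilon_j(t)\big)\exp\big[(q_1^0-q_j(t))\Omega^{(1)}(P)+t\,\Omega^{(2)}(P)\big],$$
$$W_{jr}(t)=\theta\big(A(P_r)-A(\gamma_0)-\epsilon_j(t)\big)\exp\big[(q_1^0-q_j(t))\,\omega_r^{(1)}+t\,\omega_r^{(2)}\big].$$

By Proposition 5.2.1 and (Riemann), $\vartheta_1(0,\cdot)$ has divisor $D+\gamma_0$. The vector $v^\theta(t,P)=\vartheta(t,P)/\vartheta_1(0,P)$ is single-valued on $C$ by the quasi-periodicity of $\theta$. For generic $z$, let $\widehat V(z)$ and $V^\theta(z,t)$ be the matrices with columns $\widehat v(P)$ and $v^\theta(t,P)$, where $P$ runs over the points above $z$. We write $\operatorname{diag}$ for the diagonal part of a matrix.

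**Theorem 5.2.2.** *Assume (GA1) and (GA2). Then*
$$\theta\big(q_j(t)U^{(1)}-tU^{(2)}+V\big)=0,\qquad j=1,\dots,N.\tag{5.2.1}$$
*The matrix $W(0)$ is invertible, and $\widehat v=f(0)v^\theta(0,\cdot)$ for a unique diagonal matrix $f(0)$. As long as $W(t)$ remains invertible, put*
$$f(t)=f(0)\exp\Big\{-\int_0^t\operatorname{diag}(\dot WW^{-1})\,d\tau\Big\}.\tag{5.2.2}$$
*Then*
$$k(t)=f(0)W(0)W(t)^{-1}f(t)^{-1},\qquad k^e(z,t)=\widehat V(z)V^\theta(z,t)^{-1}f(t)^{-1},\tag{5.2.3}$$
*and the remaining variables are*
$$\xi(t)=k(t)^{-1}\xi^0k(t),$$
$$p(t)=\operatorname{Ad}_{k^e(z,t)^{-1}}L^e(z,0)-\sum_{j\ne l}\Phi(q_j-q_l,z)\,e^{-\zeta(z)(q_j-q_l)}\,\xi_{jl}(t)\,e_{jl}.$$

*Proof.* The formulas for $\xi$ and $p$ restate (2.1.3) and Proposition 5.1.2. So only the assertions about $q$, $k$ and $k^e$ need proof.

Put $\chi=(k^e)^{-1}\widehat v$, which is single-valued on $C$ by Proposition 5.1.2. Let $v$ be a local nonvanishing holomorphic eigenvector of $L^0$. Then $\widehat v=e^{\zeta(z)(q_1^0-q^0)}v/v_1$, and (5.1.1) gives
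$$\chi_j=e^{\zeta(z)(tw+q_1^0-q_j(t))}\,(K^{-1}v)_j/v_1.\tag{5.2.4}$$
Here $K^{-1}v$ is a nonvanishing holomorphic eigenvector of $L(z,t)$, also near $z=0$. So the quotient in (5.2.4) has divisor $D_j(t)-D$. Since $\zeta(z)=1/z+O(z^3)$, the differential
$$d\log\chi_j-(q_1^0-q_j(t))\,d\Omega^{(1)}-t\,d\Omega^{(2)}$$
has only simple poles, with residue divisor $D_j(t)-D$. The periods of $d\log\chi_j$ lie in $2\pi i\mathbb Z$, so (Abel) gives
$$\epsilon_j(t)\equiv A(D_j(t))+\mathcal K.\tag{5.2.5}$$
Apply (Riemann) to $Z=D_j(t)+\gamma_0$. Evaluating at $P=\gamma_0$ gives (5.2.1), since $\theta$ is even.

If $\gamma_0\in D_j^*(t)$, then $\vartheta_j(t,\cdot)=0$ by Proposition 5.2.1 and (Riemann), and the $j$-th row of $W(t)$ vanishes. Hence $\gamma_0$ lies outside every $D_j^*(t)$ whenever $W(t)$ is invertible, as it does by choice at $t=0$. At such times the theta factor of $\vartheta_j$ has divisor $D_j(t)+\gamma_0$. Then $\chi_j/v_j^\theta$ has no zeros, poles or essential singularities on $C$. Therefore
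$$\chi=f(t)\,v^\theta\tag{5.2.6}$$
for an invertible diagonal matrix $f(t)$ independent of $P$. This is the formula for $k^e$ in (5.2.3). At $t=0$ it reads $\widehat v=f(0)v^\theta(0,\cdot)$.

Near $P_r$, the vector $\psi=\vartheta_1(0,\cdot)\,v/v_1$ is holomorphic and nonzero, because $\vartheta_1(0,\cdot)$ and $v_1$ vanish there to the same order. Its value $\psi(P_r)$ is an eigenvector of $\xi^0$ for $\lambda_r$. So the matrix $\Psi$ with columns $\psi(P_r)$ is invertible. Multiply (5.2.6) by $\vartheta_1(0,P)$, cancel the exponential in (5.2.4), and let $P\to P_r$. The result is
$$f(t)W(t)=k(t)^{-1}\Psi .$$
This shows that $W(0)$ is invertible and that $f$ is differentiable, and it gives the formula for $k$ in (5.2.3). Finally,
$$k^{-1}\dot k=-f\,\dot WW^{-1}f^{-1}-\dot ff^{-1}$$
has zero diagonal by (2.1.3). So the matrix $f$ of (5.2.6) is given by (5.2.2). $\square$

**Remark 5.2.3.** (a) Our $k$ and $k^e$ are the matrices $k_+(0,t)$ and $k^e_-(z,t)$ of [L]. There the $r$-th columns of $W$ and $\Psi$ are divided by $W_{1r}(0)$. This presupposes $P_r\notin D$, and it has no effect on (5.2.2) or (5.2.3).

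The definition of $\omega_r^{(2)}$ in [L] subtracts only the polar part of $w/z$, whereas the constant term must be subtracted as well. The printed value multiplies $W(t)$ on the right by a diagonal matrix. This conjugates $\xi(t)$ by a diagonal matrix, and leaves $q$, $p$ and the reduced solution unchanged.

(b) Although [L] does not assert it, (5.2.1) has no roots other than the $q_l(t)$ modulo $\Lambda$. Suppose $x$ is a root. By Riemann's description of the theta divisor [FK, Chapter VI], $xU^{(1)}-tU^{(2)}+V\equiv A(Z)+\mathcal K$ for an effective divisor $Z$ of degree $g-1$. By (5.2.5) and (Abel), there is a differential $\nu$ with simple poles and residue divisor $Z-D_1(t)$ such that $\nu-(x-q_1)\,d\Omega^{(1)}$ has periods in $2\pi i\mathbb Z$. Then
$$s=\exp\Big(\int\nu+(x-q_1)\big(\zeta(z)-\Omega^{(1)}\big)\Big)$$
is a nonzero meromorphic function on $\widetilde C$, with poles bounded by $D_1(t)$ and multipliers $e^{2\eta_i(x-q_1)}$. Form $X$ as in Proposition 5.2.1. Its entries $X_{1l}$ are entire, have multipliers $e^{2\eta_i(x-q_l)}$, and do not all vanish. By Lemma 5.1.1, $x-q_l\in\Lambda$ for some $l$.

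(c) The loop group factorization from which [L] starts can be read off at the end. Let $c(z)$ be $1/z$, $\cot z$ or $\zeta(z)$ in the three cases, and put $K=k$ in the first two. Then
$$k_-=e^{-tc(z)L^0(z)}K,\qquad k_+=e^{t(1/z-c(z))L^0(z)}K$$
satisfy $e^{tL^0(z)/z}=k_+k_-^{-1}$, and $k_+$ is holomorphic at $z=0$.
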